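\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ithm}{Theorem}
\newtheorem{idefn}[ithm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\SP}{\mathsf{S}}
\newcommand{\sg}{\sigma}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\odeg}{\operatorname{odeg}}

\begin{document}
\title{Finite bases for separable Rosenthal compacta of infinite degree}
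\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A Rosenthal compact is a pointwise compact set of Baire-1 functions on a Polish space. The class goes back to H. P. Rosenthal \cite{Ro} and to J. Bourgain, D. H. Fremlin and M. Talagrand \cite{BFT}. Its separable members can fail to be metrizable in only a few ways. S. Todor\v{c}evi\'{c} \cite{T1} identified three critical spaces: the split interval, the Alexandroff duplicate of the Cantor set, and the one-point compactification $A(2^\nn)$ of a discrete set of size $\mathfrak c$. S. A. Argyros, P. Dodos and V. Kanellopoulos \cite{ADK} showed that every relatively compact family indexed by the Cantor tree reduces to one of seven minimal families. They also showed that every countable dense subset of a non-metrizable separable Rosenthal compact contains one of the non-metrizable prototypes. These results were later extended to every finite degree of non-metrizability \cite{AT,APT}. Here we cover the infinite degrees as well.

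We first fix the terminology. A \emph{basis} of a class of spaces is a subclass such that every member of the class contains a copy of a space from the subclass. By $\PP_\kappa$ we denote the class of compacta with fewer than $\kappa$ points, and by $\MM$ the class of metrizable compacta.

\begin{idefn}
$\mathrm{(a)}$ For a class $\PP$ of compacta, $\FF(\PP)$ is the class of $\PP$-fibered compacta, that is, of those having a continuous map into a metrizable space with all fibers in $\PP$. The class of continuous images of members of $\FF(\PP)$ is denoted by $\OO(\PP)$.\\
$\mathrm{(b)}$ Let $\kappa\geq2$ be a cardinal. We write $\odeg(K)\geq\kappa$ if for every countable family $\mathcal V$ of open subsets of $K$ there is $S\subseteq K$ with $|S|=\kappa$ such that the members of $\mathcal V$ meeting $S$ have the finite intersection property. We write $\odeg(K)=\infty$ if $\odeg(K)\geq n$ for all finite $n$.
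\end{idefn}

For finite $\kappa$ this is the \emph{open degree} of A. Avil\'es and S. Todor\v{c}evi\'{c} \cite{AT}. The condition $\odeg(K)=\infty$ is strictly weaker than $\odeg(K)\geq\aleph_0$. For every $\kappa$, we have $\odeg(K)\geq\kappa$ exactly when $K\notin\OO(\PP_\kappa)$ (Lemma \ref{odeg}).

The main theorem of \cite{AT} gives a finite basis for the separable Rosenthal compacta with $\odeg\geq n$, for each finite $n$. Avil\'es, A. Poveda and Todor\v{c}evi\'{c} \cite{APT} give a two-element basis for those in $\FF(\PP_{n+1})\setminus\FF(\PP_n)$. For metrizably fibered compacta and their images see \cite{Tk,KM}. Avil\'es and M. Krupski \cite{AK} constructed a separable Rosenthal compact outside $\OO(\MM)$. We know of no earlier basis theorem for the infinite degrees or for metrizable fibers.

The paper has three parts. In the first, the Cantor tree is replaced by a countable structure $\TT_m$, defined in \S3. It contains a tree with unbounded branching whose letters involve the nodes of a Cantor tree. Let $\TT_m^k$ be its $k$-th power, on which the embeddings of $\TT_m$ into itself act coordinatewise. As in \cite{ADK}, two families $\{f_u\}$ and $\{g_u\}$ are \emph{equivalent} if $f_u\mapsto g_u$ extends to a homeomorphism between their pointwise closures. A family relatively compact in $\mathcal B_1(X)$, with $X$ Polish, is \emph{minimal} if it is equivalent to $\{f_{\varphi(u)}\}$ for every embedding $\varphi$.

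\begin{ithm}\label{A}
Let $m,k\geq1$.\\
$\mathrm{(a)}$ The minimal families indexed by $\TT_m^k$ form finitely many equivalence classes.\\
$\mathrm{(b)}$ If $\{f_u\}_{u\in\TT_m^k}$ is relatively compact in $\mathcal B_1(X)$, then $\{f_{\varphi(u)}\}_{u\in\TT_m^k}$ is minimal for some embedding $\varphi$.
\end{ithm}

Restricted to the Cantor tree inside $\TT_m$, this recovers the finiteness in the classification of \cite{ADK}, though not the number seven. Unlike the seven families, the new ones detect all degrees. This is our main result.

\begin{ithm}\label{B}
Let $\PP$ be $\MM$, or $\PP_\kappa$ for any cardinal $2\leq\kappa\leq\mathfrak c$. Let $\QQ$ be $\OO(\PP)$ or $\FF(\PP)$. Then there are finitely many separable Rosenthal compacta $K_1,\dots,K_N$ outside $\QQ$ with the following property. If $K\notin\QQ$ is a separable Rosenthal compact and $D$ is a countable dense subset of $K$, then the closure of some subset of $D$ is homeomorphic to one of the $K_j$.
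\end{ithm}

Rosenthal compacta have at most $\mathfrak c$ points. So the separable Rosenthal compacta with $\odeg\geq\kappa$ have a finite basis for \emph{every} cardinal $\kappa$. The remaining value $\infty$ is the subject of the second part, where we find the basis exactly.

\begin{ithm}\label{C}
The separable Rosenthal compacta with $\odeg=\infty$ have a basis of seven spaces $\YY^1,\dots,\YY^7$, none of which embeds into another.
\end{ithm}

The third part gives exact lists for the classes $\FF(\PP)$. For a compact space $Z$ and $a,b\in Z$, let $R(Z,a,b)$ be the space obtained from the Cantor set by replacing each point with a copy of $Z$. This copy is approached from the left at $a$ and from the right at $b$ (see \S2.3). Put
\[\DD_n=R(n,0,0),\qquad \SP_n=R(n,0,1),\]
\[\DD[Z]=R(Z\sqcup\{a\},a,a),\qquad \SP[Z]=R(Z\sqcup\{a,b\},a,b).\]
Thus $\DD_2$ is the duplicate of the Cantor set and $\SP_2$ is the split Cantor set. By $\Sigma_nZ_n$ we denote the one-point compactification of a topological sum. The next theorem holds for the \emph{analytic subspaces} of \cite[\S5.1]{ADK}. These include all separable Rosenthal compacta and their closed $G_\delta$ subsets.

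\begin{ithm}\label{D}
Let $K$ be an analytic subspace of a separable Rosenthal compact. For each row below, $K$ has a continuous map into a metrizable space with fibers of the stated kind if and only if $K$ contains neither $A(2^\nn)$ nor a space from that row.
\begin{center}\upshape
\begin{tabular}{ll}
(1) of size $<n$ $(n\geq2)$ & $\DD_n$, \ $\SP_n$\\
(2) of bounded finite size & $\Sigma_n\DD_n$, \ $\Sigma_n\SP_n$\\
(3) finite & $R(\omega+1,\omega,\omega)$, \ $R(\omega+2,\omega,\omega+1)$, \ $\DD[\omega+1]$, \ $\SP[\omega+1]$\\
(4) countable & $\DD[2^\nn]$, \ $\SP[2^\nn]$, \ $\DD[\SP_2]$, \ $\SP[\SP_2]$\\
(5) metrizable & $\DD[\DD_2]$, \ $\SP[\DD_2]$, \ $\DD[\SP_2]$, \ $\SP[\SP_2]$
\end{tabular}
\end{center}
All these spaces are analytic subspaces. Among $A(2^\nn)$ and the spaces of one row, none embeds into another.
\end{ithm}

Row (1) is, in substance, the result of \cite{APT} without the assumption that $K$ has degree $n$. Some definability of $K$ is needed, by an example in the same paper. In \S8 we show that, consistently, the natural continuation of the table to metrizably fibered fibers is false. We do not determine the least $N$ in Theorem \ref{B}.

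Let us comment on the proofs. Theorem \ref{A} rests on K. Milliken's theorem for a pair of trees, one of which supplies the letters of the other. We borrow this device from the work of M. Balko, D. Chodounsk\'y, J. Hubi\v{c}ka, M. Kone\v{c}n\'y and L. Vena on hypergraphs \cite{BCHKV}. For Theorem \ref{B} we use G. Debs' theorem to describe the fibers outside $\PP$ by an analytic set of ``tests''. We then build a tree of tests, in the spirit of the dichotomy for strong gaps \cite{AT2}. Theorem \ref{C} starts from the finite case in \cite{AT}. The proof of Theorem \ref{D} adapts the use of Krawczyk trees \cite{Kr} and block sequences in \cite[\S7]{ADK}, with compact sets in place of points.

After the preliminaries of \S2, we prove Theorem \ref{A} in \S3 and introduce tests in \S4. Theorem \ref{B} is proved in \S5 for $\OO(\PP)$ and in \S7.4 for $\FF(\PP)$. Theorems \ref{C} and \ref{D} are proved in \S6 and \S7.

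\section{Ramsey theorems, the open degree and resolutions}

This section collects the background. For sequences, $\sqsubseteq$ denotes extension, $s\wedge t$ is the longest common initial segment, and $\prec$ is the lexicographic order. The set of branches of a tree $T$ is $[T]$. The \emph{cone} of $t$ is the set of its extensions. A sequence of sets \emph{converges} to a point if each neighborhood of the point contains all but finitely many of them.

We use two consequences of \cite{BFT} freely. Rosenthal compacta are Fr\'echet. A separable compact space of Borel functions on a Polish space is Rosenthal. Standard descriptive set theory is taken from \cite{Ke}.

\subsection{Partition theorems}
A \emph{strong pair} in two trees is a pair of infinite strong subtrees with the same level set. A \emph{block sequence} is a sequence $(b_n)$ of nonempty finite subsets of $\nn$ with $\max b_n<\min b_{n+1}$. Its \emph{block subsequences} are the block sequences consisting of finite unions of the $b_n$.

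\begin{thm}[Milliken \cite{M1,M2}; see \cite{T2}]\label{mil}
$\mathrm{(a)}$ Fix two finitely branching rooted trees of height $\omega$ without terminal nodes. For every analytic set $\mathcal A$ of strong pairs there is a strong pair $\mathbf S$ such that all or none of the strong pairs contained in $\mathbf S$ belong to $\mathcal A$.\\
$\mathrm{(b)}$ For every analytic set $\mathcal A$ of block sequences there is a block sequence such that all or none of its block subsequences belong to $\mathcal A$.
\end{thm}

A strictly monotone sequence $(\tau_n)$ in $2^\nn$ with limit $\tau$ is \emph{rapid} if $|\tau_n\wedge\tau|$ is strictly increasing.

\begin{thm}\label{rapid}
Let $P,Q\subseteq2^\nn$ be Cantor sets. Let $\mathcal A$ be an analytic set of pairs $(\sg,(\tau_n))$ with $(\tau_n)$ rapid and increasing. Then there are Cantor sets $P'\subseteq P$ and $Q'\subseteq Q$ such that all or none of these pairs with $\sg\in P'$ and $\{\tau_n\}\subseteq Q'$ belong to $\mathcal A$. The same holds for decreasing sequences.
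\end{thm}

This is a case of the partition theorem for regular skew subtrees of a fixed code (\cite{Ka}, stated in \cite[\S2.2]{ADK}; see also \cite{LSV}). Indeed, identify both $P$ and $Q$ with $2^\nn$ in the canonical way, which preserves rapidity. Consider the skew trees whose root splits into a chain on the left and an increasing (or decreasing) subtree on the right, and color them according to their branches. The two halves of a homogeneous regular dyadic subtree give $P'$ and $Q'$.

\subsection{The open degree}
The classes $\PP_\kappa$ and $\MM$ are stable under closed subspaces and continuous images. Hence $\FF(\PP)$ and $\OO(\PP)$ are stable under closed subspaces for these $\PP$.

\begin{lem}\label{odeg}
$\odeg(K)\geq\kappa$ if and only if $K\notin\OO(\PP_\kappa)$.
\end{lem}
\begin{proof}
Let $q:L\to K$ be onto and let $\pi:L\to M$ have fibers in $\PP_\kappa$, with $M$ compact metrizable. Let $\mathcal V$ consist of the open sets $\{x:\pi(q^{-1}(x))\subseteq G\}$, where $G$ runs over a countable base of $M$ stable under finite unions. If $|S|=\kappa$, then the compact sets $\pi(q^{-1}(x))$, $x\in S$, have empty intersection. So finitely many of them have basic neighborhoods with empty intersection. The corresponding members of $\mathcal V$ meet $S$ and have empty intersection.

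Conversely, let $\mathcal V$ witness the failure of $\odeg(K)\geq\kappa$. List its finite subfamilies with empty intersection as $(\mathcal V_j)$. The compact set
\[\Big\{((V_j),x)\in\prod_j\mathcal V_j\times K:\ x\notin\bigcup_jV_j\Big\}\]
projects onto $K$. Its sections over the points of $\prod_j\mathcal V_j$ have fewer than $\kappa$ points, because a set of size $\kappa$ meets all members of some $\mathcal V_j$.
\end{proof}

\subsection{Resolutions}
We recall a construction of V. V. Fedorchuk \cite{Fe}. Let $M$ be compact metrizable. For $\sg\in M$ let $Z_\sg$ be a nonempty compact space and let $\chi_\sg:M\setminus\{\sg\}\to Z_\sg$ be continuous. The \emph{resolution} is the set $\{(\sg,z):z\in Z_\sg\}$ with the weakest topology for which the projection $\pi$ onto $M$ and all the maps
\[r_\sg(\sg,z)=z,\qquad r_\sg(\tau,z)=\chi_\sg(\tau)\quad(\tau\neq\sg)\]
are continuous. It is compact Hausdorff, and it is first countable if all $Z_\sg$ are. We need three further properties.
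\begin{enumerate}
\item[(R1)] A continuous map from a closed subspace of the resolution into a metrizable space is constant on all but countably many fibers of $\pi$. This follows from the Stone--Weierstrass theorem, since each generating map is non-constant on at most one fiber.
\item[(R2)] Embeddings $\theta:M\to M'$ and $\gamma_\sg:Z_\sg\to Z'_{\theta(\sg)}$ with $\gamma_\sg\circ\chi_\sg=\chi'_{\theta(\sg)}\circ\theta$ induce an embedding between the resolutions.
\item[(R3)] Suppose that $Z_\sg=Z\subseteq\mathcal B_1(X)$ over a closed subset of $M$, that the other fibers are singletons, and that $(\sg,\tau)\mapsto\chi_\sg(\tau)$ is Borel with countable range. Then every separable closed subspace of the resolution is Rosenthal. Indeed, a point $u$ is represented by $\pi(u)$ together with the Borel function $(\sg,x)\mapsto r_\sg(u)(x)$.
\end{enumerate}
The space $R(Z,a,b)$ is the resolution of $2^\nn$ with all fibers equal to $Z$, where $\chi_\sg(\tau)=a$ for $\tau\prec\sg$ and $\chi_\sg(\tau)=b$ for $\sg\prec\tau$. Its part over any Cantor subset of $2^\nn$ is a copy of it. It is homeomorphic to $R(Z,b,a)$.

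When $M$ is a finitely branching tree together with its branches, the nodes are isolated in $M$. Their fibers will always be singletons, which we identify with the nodes.

\section{Canonicalizing families on trees with unbounded branching}

We define the structure $\TT_m$, establish its two combinatorial properties, and deduce Theorem \ref{A}.

\subsection{The structure $\TT_m$}
Let $B$ be the tree of all $s\in2^{<\nn}$ with $s(l)=0$ for odd $l$. For even $l$ put $\Lambda_l=\{*\}$. For odd $l$ put
\[\Lambda_l=\{*\}\cup\{(c,i,s):\ c<m,\ i<l\text{ is even},\ s\in B,\ |s|=l\}.\]
Let $U$ be the tree of all finite sequences $t$ with $t(l)\in\Lambda_l$ for $l<|t|$. Set $\TT=\TT_m=\nn\sqcup B\sqcup U$. The symbols $0$ of $B$ and $*$ of $U$ are called \emph{neutral}.

\begin{defn}
A set $E\subseteq\TT$ is saturated if the following hold.
\begin{enumerate}
\item $|u\wedge v|\in E$ whenever $u,v\in E$ lie in the same tree (possibly $u=v$).
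\item $i,s\in E$ whenever $t\in E\cap U$, $l\in E\cap\nn$ and $t(l)=(c,i,s)$.
\end{enumerate}
An embedding of a saturated set $E$ is an injection $e:E\to\TT$ which preserves the three sorts, preserves order and parity on $\nn$, and satisfies
\[|e(u)\wedge e(v)|=e(|u\wedge v|),\qquad e(u)(e(l))=e(u(l))\quad(l\in E\cap\nn,\ l<|u|).\]
Here $e$ fixes the symbols $0,1,*$ and sends $(c,i,s)$ to $(c,e(i),e(s))$.
\end{defn}

The \emph{hull} of a set is the least saturated set containing it. Two sequences in $\TT^q$ of the same length are \emph{similar} if an embedding of the hull of the first sends it, entry by entry, to the second. Such an embedding is unique, and similarity is an equivalence relation.

\begin{lem}\label{types}
For every $q$ there are finitely many infinite sequences in $\TT^q$ such that every infinite sequence in $\TT^q$ has a subsequence similar to one of them.
\end{lem}
\begin{proof}
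The hull of a set $E_0$ is reached in three steps: apply rule (1), then rule (2), then rule (1) again. Indeed, any integer which is new in the last two steps is even, and at even positions the nodes of $U$ carry only $*$. So every element of the hull lies in the hull of at most six elements of $E_0$. Also, the size of the hull of a finite set is bounded in terms of the size of the set. Hence the sequences of length $24$ fall into finitely many similarity classes.

Each requirement on an embedding involves at most four elements. Therefore two infinite sequences are similar as soon as all their corresponding subsequences of length $24$ are. By Ramsey's theorem, every infinite sequence has a subsequence all of whose subsequences of length $24$ lie in one class. This class determines the subsequence up to similarity.
\end{proof}

\begin{thm}\label{ramsey}
Let $E$ be saturated and let $\mathcal A\subseteq\TT^E$ be analytic. Then there is an embedding $\varphi:\TT\to\TT$ such that $\varphi\circ e\in\mathcal A$ for all or for none of the embeddings $e:E\to\TT$.
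\end{thm}
\begin{proof}
We work with strong pairs in the two trees formed by the nodes of even length of $B$ and of $U$. Let $\mathbf S$ be such a pair, with nodes of lengths $a_0<a_1<\cdots$. Call the positions $a_j$ and $a_j+1$ \emph{free}. An initial segment of a node of $\mathbf S$ is determined by its sort, its length and its symbols at the free positions. These symbols may be prescribed arbitrarily.

Write $E\cap\nn=\{n_0<n_1<\cdots\}$. We define a map $e=e^E_{\mathbf S}$, first on $E\cap\nn$, then on $E\cap B$, then on $E\cap U$. Let $e(n_j)$ be the element of $\{a_j,a_j+1\}$ with the parity of $n_j$. If $|u|=n_k$, let $e(u)$ be the initial segment of a node of $\mathbf S$ which has length $e(n_k)$, carries $e(u(n_j))$ at position $e(n_j)$ for $j<k$, and is neutral at the other free positions.

Suppose $|u\wedge v|=n_j$. Then $e(u)$ and $e(v)$ agree below $e(n_j)$, and either one of them ends there or they differ there. So $e$ preserves lengths of meets, is injective, and is an embedding.

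The map $\mathbf S\mapsto e^E_{\mathbf S}$ is continuous. By Theorem \ref{mil}(a), there is $\mathbf S$ such that $e^E_{\mathbf S'}\in\mathcal A$ for all or for no $\mathbf S'\subseteq\mathbf S$. Put $\varphi=e^\TT_{\mathbf S}$. Given an embedding $e:E\to\TT$, it remains to write $\psi=\varphi\circ e$ in the form $e^E_{\mathbf S'}$.

Let $a'_j=a_{e(n_j)}$. If this sequence is finite, continue it with larger terms of $(a_n)$. All meets of nodes of $\psi(E)$ have lengths in $\bigcup_j\{a'_j,a'_j+1\}$. Hence the nodes of $\psi(E)$ in one tree agree below $a'_0$, and those extending a given sequence of length $a'_j+2$ agree below $a'_{j+1}$. So we can choose, level by level, a strong pair $\mathbf S'\subseteq\mathbf S$ with lengths $(a'_j)$ such that every node of $\psi(E)$ is an initial segment of a node of $\mathbf S'$. By the definition of $\varphi$, these nodes are neutral at the free positions of $\mathbf S'$ other than the $\psi(n_j)$. Thus $\psi=e^E_{\mathbf S'}$.
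\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $(u^j_n,v^j_n)_n$, $j<N$, be the sequences in $\TT^k\times\TT^k$ given by Lemma \ref{types}, and let $E_j$ be their hulls. Call $\{f_u\}$ \emph{homogeneous with code} $J\subseteq N$ if, for every $j$ and every sequence $(u_n,v_n)_n$ similar to the $j$-th one,
\[f_{u_n}-f_{v_n}\to0\text{ pointwise}\iff j\in J.\]
The embeddings $e$ of $E_j$ with $f_{e(u^j_n)}-f_{e(v^j_n)}\to0$ form a co-analytic set. So $N$ applications of Theorem \ref{ramsey} give $\varphi$ such that $\{f_{\varphi(u)}\}$ is homogeneous.

We claim that homogeneous families $\{f_u\}$ and $\{g_u\}$ with the same code are equivalent. The closure $\Gamma$ of $\{(f_u,g_u)\}$ is a Rosenthal compact. Let $(f,g),(f,g')\in\Gamma$. Choose sequences with $(f_{u_n},g_{u_n})\to(f,g)$ and $(f_{v_n},g_{v_n})\to(f,g')$. We may assume that $(u_n,v_n)_n$ is similar to the $j$-th sequence. Then $j$ belongs to the code, so $g=g'$. By symmetry both projections of $\Gamma$ are injective, and the claim follows.

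Composition with an embedding preserves homogeneity and the code. Hence homogeneous families are minimal, which gives (b). Every minimal family is equivalent to a homogeneous one, so there are at most $2^N$ classes. \qed

\section{Analytic sets of tests}

The purpose of this section is to witness the relation ``not in $\PP$'' in an analytic way which survives passage to subtrees.

A \emph{coding} of a compact set $K\subseteq\rr^X$ is a map $p\mapsto f_p$ from a Polish space $C$ onto $K$ such that $(p,x)\mapsto f_p(x)$ is Baire-1. A closed subset of $K$ defined by countably many coordinates has a Borel set of codes, and so it has a coding too.

Let $D$ be a countable dense subset of a Rosenthal compact $K$. After refining the topology of $X$, the members of $D$ are continuous. List $D$ as $(f_n)$, repeating each member infinitely often. By Debs' theorem (\cite{De}; see \cite[\S5.1]{ADK}), applied to the sequence $(f_n,2^{-n})$, there is a Borel family $C$ of infinite subsets of $\nn$ with the following properties. The limit $f_L=\lim_{n\in L}f_n$ exists for $L\in C$, and every infinite set along which $(f_n)$ converges contains a member of $C$. With a finer Polish topology on $C$, the map $L\mapsto f_L$ is a coding of $K$. We call it the \emph{coding by $D$}.

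By \cite[\S5.1]{ADK}, an analytic subspace consists of the limits along an analytic set of convergent subsequences, together with countably many further points of the dense sequence. So it also has a coding.

Put $\Omega=m\times\nn\times2^\nn$. A \emph{box} is a set $m\times I\times P$ with $I$ infinite and $P$ a Cantor set. The continuous maps $\Omega\to C$ form a Polish space in the compact-open topology.

\begin{prop}\label{tests}
Let $\PP$ be as in Theorem \ref{B}. There is $m$ such that, for every compact set with a coding, there is an analytic set $W$ of continuous maps $\Omega\to C$, called tests, with the following properties.
\begin{enumerate}
\item[(T1)] For every $w\in W$ and every box $\Theta$, the closure of $\{f_{w(\xi)}:\xi\in\Theta\}$ is not in $\PP$.
\item[(T2)] If $A\subseteq C$ is Borel and $\{f_p:p\in A\}$ is compact and not in $\PP$, then some test takes all its values in $A$.
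\end{enumerate}
\end{prop}
\begin{proof}
For finite $\kappa$ take $m=\kappa$. Let $W$ consist of the maps $w(c,i,y)=p_c$ with the $f_{p_c}$ distinct. For $\kappa=\aleph_0$ take $m=1$ and the maps $w(c,i,y)=p_i$ with the $f_{p_i}$ distinct.

For the other cases we need an observation. Let $Y$ be Polish and let $G\subseteq Y^2$ be analytic. A \emph{$G$-clique} is a continuous map $v:2^\nn\to Y$ with $(v(y),v(y'))\in G$ whenever $y\neq y'$.
\smallskip

\noindent\textsc{Claim.} \textit{There is an analytic set $W_G$ of $G$-cliques such that the range of any $G$-clique contains the range of a member of $W_G$.}
\smallskip

\noindent\textit{Proof of the claim.} Write $G$ as the projection of a closed set $H\subseteq Y^2\times\nn^\nn$. Let $v\in W_G$ if there is a continuous map $\zeta$ on $\{(y,y'):y\neq y'\}$ with $(v(y),v(y'),\zeta(y,y'))\in H$ for all $y\neq y'$. The continuous maps from this locally compact set into $\nn^\nn$ form a Polish space, so $W_G$ is analytic. For an arbitrary clique, the Jankov--von Neumann theorem gives a Baire measurable $\zeta$. It is continuous on a comeager set. By Mycielski's theorem, that set contains all pairs of distinct points of some Cantor set. \hfill$\lozenge$
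\smallskip

For uncountable $\kappa$ take $m=1$ and $G=\{(p,q):f_p\neq f_q\}$. Let $W$ consist of the maps $w(c,i,y)=v(y)$ with $v\in W_G$. Then (T1) is clear. Property (T2) follows from Silver's theorem on co-analytic equivalence relations \cite{Si}.

For $\PP=\MM$ take $m=2$ and $Y=C^2\times X$. Let $G$ consist of the pairs $((p,q,x),(p',q',x'))$ with
\[f_p(x)\neq f_q(x)\quad\text{and}\quad f_p(x')=f_q(x').\]
A clique $y\mapsto(p_y,q_y,x_y)$ in $W_G$ gives the test $w(0,i,y)=p_y$, $w(1,i,y)=q_y$. On the compact set in (T1), the evaluations at $x_y$ and $x_{y'}$ have uniform distance at least $\frac12|f_{p_y}(x_y)-f_{q_y}(x_y)|$, for distinct $y,y'\in P$. So its space of continuous functions is not separable, and (T1) holds.

For (T2), give $Y_0=\{(p,q,x)\in A^2\times X:f_p(x)\neq f_q(x)\}$ a finer Polish topology. The sets $N_{x'}=\{(p,q,x)\in Y_0:f_p(x')\neq f_q(x')\}$ are $F_\sg$. By non-metrizability, countably many of them never cover $Y_0$. Remove all open sets that can be so covered. What remains is a nonempty closed set $Y_1$ in which every $N_{x'}$ has empty interior, and hence is meager. Since the $N_{x'}$ cover $Y_1$, it has no isolated points. By the Kuratowski--Ulam theorem, $G$ is comeager in $Y_1^2$. Mycielski's theorem gives a $G$-clique in $Y_1$, and the claim completes the proof.
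\end{proof}

\section{Canonical embeddings for the open degree}

Theorem \ref{B} for $\QQ=\OO(\PP)$ is a consequence of the following result, where $m$ is given by Proposition \ref{tests}.

\begin{thm}\label{robust}
Let $K\notin\OO(\PP)$ be a separable Rosenthal compact with a countable dense set $D$. There is a family $\{g_u\}_{u\in\TT_m}$ in $D$ such that, for every embedding $\varphi$, the closure of $\{g_{\varphi(u)}\}$ is not in $\OO(\PP)$.
\end{thm}

Indeed, by Theorem \ref{A} we may take as $K_1,\dots,K_N$ the closures of those minimal families on $\TT_m$ whose closure is not in $\OO(\PP)$, one from each equivalence class.

We use the coding by $D$, so that every value $w(\xi)$ of a test is an infinite subset of $\nn$. A set $I\subseteq\nn$ \emph{splits} $w$ unless all the sets $w(\xi)$ are almost contained in $I$, or all are almost contained in its complement.

\begin{lem}\label{split}
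For every sequence $(I_j)$ of subsets of $\nn$ there is a test which is split by no $I_j$.
\end{lem}
\begin{proof}
We may assume that all singletons occur among the $I_j$. Let $z_n=(1_{I_j}(n))_j\in2^\nn$, and let $\Gamma$ be the closure of $\{(z_n,f_n):n\in\nn\}$ in $2^\nn\times K$. It projects onto $K$, so some section $\Gamma_z$ is not in $\PP$. Since $\Gamma_{z_n}=\{f_n\}$, the point $z$ is none of the $z_n$. As $\Gamma$ is Fr\'echet, $\Gamma_z=\{f_L:L\in A\}$ for the Borel set $A=\{L\in C:\lim_{n\in L}z_n=z\}$. Now apply (T2).
\end{proof}

\begin{lem}\label{tree}
There are integers $n_t\geq|t|$ for $t\in U$, tests $w_\sg$ for $\sg\in[U]$, and a continuous injection $h:[B]\to2^\nn$ such that for all $\sg\in[U]$ and $y\in[B]$,
\[\sg(l)=(c,i,y|l)\ \Longrightarrow\ n_{\sg|l}\in w_\sg(c,i,h(y)).\]
\end{lem}
\begin{proof}
Let $v\mapsto w_v$ map a Polish space $Y$ continuously onto $W$. Call $Y'\subseteq Y$ small if there is a countable family of subsets of $\nn$ such that each $w_v$ with $v\in Y'$ is split by one of them. Small sets form a $\sg$-ideal, which is proper by Lemma \ref{split}. After removing all small open sets, we may assume that $Y\neq\varnothing$ and that no nonempty open subset of $Y$ is small.

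By recursion on the length we choose nonempty open sets $V_t\subseteq Y$ for $t\in U$, and nodes $h(s)\in2^{<\nn}$ for $s\in B$. Start with $V_\varnothing=Y$ and $h(\varnothing)=\varnothing$. Suppose that level $l$ has been treated, and put $y_s=h(s)\con0^\infty$ for $|s|=l$. For $|t|=l$ and $\lambda=(c,i,s)\in\Lambda_l$ let
\[I_{t,\lambda}=\bigcup_{v\in V_t}w_v(c,i,y_s).\]
As $V_t$ is not small, there is $v\in V_t$ such that none of the finitely many sets $I_{t,\lambda}$ splits $w_v$. Each $I_{t,\lambda}$ contains one value of $w_v$, so it almost contains all of them. Hence we can pick $n_t\geq l$ in $\bigcap_\lambda I_{t,\lambda}$. (For even $l$ put $n_t=l$.)

The set $\{(v,y):n_t\in w_v(c,i,y)\}$ is open and meets $V_t\times\{y_s\}$. So there are a nonempty open set $V_{t\con\lambda}$ and an integer $r$ such that
\[n_t\in w_v(c,i,y)\quad\text{for all }v\in V_{t\con\lambda}\text{ and }y\sqsupseteq h(s)\con0^r.\]
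One $r$ serves for all $t$ and $\lambda$ at this level. We take all $V_{t\con\lambda}$, including $V_{t\con*}$, of diameter less than $2^{-l}$ in a fixed complete metric, and with closure inside $V_t$. Finally put $h(s\con\epsilon)=h(s)\con0^r\con\epsilon$.

Let $h(y)=\bigcup_lh(y|l)$, and let $w_\sg=w_v$ where $\{v\}=\bigcap_lV_{\sg|l}$.
\end{proof}

\begin{lem}\label{pigeon}
Let $z$ be any map from $U$ into a compact metric space $M$. Then there are $\sg\in[U]$, a Cantor set $P\subseteq[B]$ and an infinite set $H\subseteq\nn$ with the following properties. The sequence $(z(\sg|l))_{l\in H}$ converges. For all $c<m$, all even $i$ and all $y\in P$, we have $\sg(l)=(c,i,y|l)$ for infinitely many $l\in H$.
\end{lem}
\begin{proof}
Say that $M'\subseteq M$ is dense above $t$ if every extension of $t$ has an extension $t'$ of odd length with $z(t')\in M'$. If such an $M'$ is divided into finitely many pieces, then one piece is dense above some extension of $t$.

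Throughout the construction we keep a node $t$, a set $M'$ dense above $t$, and a finite set $S\subseteq B$ of nodes of length $|t|$. Initially $t=\varnothing$, $M'=M$ and $S=\{\varnothing\}$. Stage $j$ has two parts.

First, extend $t$ by at least two symbols, to a length greater than $2j$, and shrink $M'$ to diameter less than $2^{-j}$, keeping it dense above $t$. Replace each member of $S$ by two distinct extensions of length $|t|$.

Second, go through all triples $(c,i,s)$ with $c<m$, $i\leq2j$ even and $s\in S$. For each of them, extend $t$ to a node of odd length $l$ whose image under $z$ is in $M'$. Put $l$ into $H$, and append the letter $(c,i,s\con0^{l-|s|})$. At the end, pad the members of $S$ with zeros up to the length of $t$.

Let $\sg$ be the union of the nodes $t$. Let $P$ be the set of branches which pass through the set $S$ of every stage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
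Put $g_t=f_{n_t}$ for $t\in U$, and $g_u=f_0$ for $u\notin U$. Let $\varphi$ be an embedding. It induces continuous injections of $[B]$ and of $[U]$ into themselves, which we also denote by $\varphi$.

Suppose that the closure of $\{g_{\varphi(u)}\}$ is $q(L)$, where $\pi:L\to M$ has fibers in $\PP$ and $M$ is compact metrizable. Choose $z(t)\in\pi(q^{-1}(g_{\varphi(t)}))$ for $t\in U$. Take $\sg,P,H$ from Lemma \ref{pigeon}, and let $z_\infty$ be the limit of $(z(\sg|l))_{l\in H}$. The set $F=q(\pi^{-1}(z_\infty))$ belongs to $\PP$. It contains the limit of every convergent subsequence of $(g_{\varphi(\sg|l)})_{l\in H}$.

If $\sg(l)=(c,i,y|l)$, then the letter of $\varphi(\sg)$ at position $\varphi(l)$ is $(c,\varphi(i),\varphi(y)|\varphi(l))$. By Lemma \ref{tree},
\[n_{\varphi(\sg|l)}\in w_{\varphi(\sg)}\big(c,\varphi(i),h(\varphi(y))\big).\]
These integers tend to infinity with $l$. Hence $F$ contains $f_{w_{\varphi(\sg)}(\xi)}$ for all $\xi$ in the box $m\times\varphi(2\nn)\times h(\varphi(P))$. This contradicts (T1).
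\end{proof}

\begin{rem}
(1) The same tests serve for all uncountable $\kappa\leq\mathfrak c$. So, for a separable Rosenthal compact, $\odeg\geq\aleph_1$ implies $\odeg\geq\mathfrak c$.

(2) Let $Z$ be a Rosenthal compact with a dense sequence $(z_j)$. Resolve $U\cup[U]$ with fiber $Z$ over each branch. Put $\chi_\sg(\sg|l)=z_j$ if $\sg(l)=(c,2j,s)$, and $\chi_\sg=z_0$ at all other points. The closure of $U$ is a separable Rosenthal compact whose fibers embed into $Z$. By Lemma \ref{pigeon} it is outside $\OO(\PP)$ whenever $Z\notin\PP$. Taking $Z=\omega+1$, $2^\nn$ and $\SP_2$, we see that the separable Rosenthal compacta outside $\OO(\PP_{\aleph_0})$, $\OO(\PP_{\aleph_1})$ and $\OO(\MM)$ form three different nonempty classes.
\end{rem}

\section{Seven spaces of infinite open degree}

This section contains the proof of Theorem \ref{C}. We describe the spaces, show that they form a basis, and then compare them.

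\subsection{Description of the spaces}
Let $p$ be a map from $m\times m$ onto a finite set of colors. Resolve $m^{\leqslant\nn}$ with this set as the fiber over each infinite sequence $\sg$. For $l=|\sg\wedge\tau|$ put
\[\chi_\sg(\tau)=p(\sg(l),\sg(l))\ \text{ if }\tau=\sg|l,\qquad\chi_\sg(\tau)=p(\sg(l),\tau(l))\ \text{ otherwise}.\]
Let $K(p)$ be the closure of $m^{<\nn}$. This is the space $K_1(\mathfrak P)$ of \cite{AT}, where $\mathfrak P$ is the partition induced by $p$. It contains the whole fiber over $\sg$ if every letter occurs infinitely often in $\sg$.

For $n\geq2$ we define six spaces.
\begin{itemize}
\item $\XX^2_n=K(p)$, where $m=n$, $p(c,c)=c$, and $p(c,d)=*$ for $c\neq d$.
\item $\XX^3_n=K(p)$, where $m=n$, $p(c,c)=c$, and $p(c,d)$ is $+$ for $c<d$ and $-$ for $c>d$.
\item $\XX^1_n$ is obtained from $\XX^2_n$ by collapsing the closed set of all points $(\sg,*)$ to one point $\infty$. It is the space $K_\infty(\mathfrak Q)$ of \cite{AT} for the partition $\mathfrak Q$ of $n$ into singletons.
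\item For $j=4,5,6$ we resolve $2^\nn$. Let $c<n$ be the residue of $|\sg\wedge\tau|$ modulo $n$. If $\tau\prec\sg$, put $\chi_\sg(\tau)=c$. If $\sg\prec\tau$, let $\chi_\sg(\tau)$ be $c$ for $j=4$, a new color $*$ for $j=5$, and a new color $\bar c$ for $j=6$. The fibers consist of all the colors used. Then $\XX^j_n$ is the closure of the union of the fibers over the eventually zero sequences.
\end{itemize}
Put $\YY^j=\Sigma_n\XX^j_n$ for $j\leq6$. Let $\YY^7$ be obtained from $\YY^1$ by identifying all the points $\infty$ with the point at infinity; it embeds into $\prod_n\XX^1_n$. By (R3), and by \cite{AT} for $\XX^1_n$, all these spaces are separable Rosenthal compacta.

We record three elementary properties.
\begin{enumerate}
\item[(P1)] $\XX^j_n$ embeds into $\XX^j_N$ for $n\leq N$, with $\infty$ fixed if $j=1$. For $j\leq3$ restrict the alphabet. For $j\geq4$ pad each block of $n$ digits with zeros.
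\item[(P2)] For $j\geq2$, the part of $\XX^j_n$ over any cone contains a copy of $\XX^j_n$. The same holds for $j=1$ after adding $\infty$.
\item[(P3)] For $j\geq2$ and comeager many infinite $\sg$, the whole fiber over $\sg$ lies in $\XX^j_n$.
\end{enumerate}

\begin{lem}\label{deg}
The open degree of $\XX^j_n$ is finite and at least $n$. Hence $\odeg(\YY^j)=\infty$ for $j=1,\dots,7$.
\end{lem}
\begin{proof}
Finiteness follows from Lemma \ref{odeg}. Suppose that a countable family $\mathcal V$, stable under finite intersections and containing the whole space, witnesses the failure of $\odeg\geq n$. For comeager many $\sg$, the points $(\sg,c)$, $c<n$, have neighborhoods $V_c\in\mathcal V$ with $\bigcap_cV_c=\varnothing$. There is $k$ such that $V_c$ contains all points lying over any $\tau\neq\sg$ with $\sg|k\sqsubseteq\tau$ and $\chi_\sg(\tau)=c$.

The data $(V_c)_{c<n}$ and $k$ are constant on a set $G$ which is dense among the branches through some node $t$ with $|t|\geq k$. Let $\tau=t$ if $j\leq3$, and $\tau=t\con0^\infty$ if $j\geq4$. For each $c<n$ there is $\sg\in G$ extending $t$ with $\chi_\sg(\tau)=c$. So the points over $\tau$ lie in every $V_c$, a contradiction.
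\end{proof}

\subsection{The seven spaces form a basis}
We use the main theorem of \cite{AT} in the following form. \emph{A separable Rosenthal compact of open degree greater than $n$ contains some $K_1(\mathfrak P)$ with $|\mathfrak P|>n$, or some $K_\infty(\mathfrak Q)$ with $|\mathfrak Q|\geq n$.} Here $\mathfrak Q$ is a family of disjoint nonempty sets of letters. Choosing $n$ letters from different members of $\mathfrak Q$, we see that the latter space contains $\XX^1_n$.

\begin{lem}\label{reduce}
For every $n$ there is $N$ such that, whenever $p$ has at least $N$ colors, $K(p)$ contains one of $\XX^2_n,\dots,\XX^6_n$.
\end{lem}
\begin{proof}
Let $v=(0,1,\dots,m-1)$. Consider the sets $\{p(i,i'),p(i',i)\}$ with $i\neq i'$.

Suppose first that there are sufficiently many different such sets, in terms of $n$. Then they include $n$ singletons, or $n$ doubletons with a common element, or $n$ pairwise disjoint doubletons. Let these come from the pairs $(i_c,i'_c)$, $c<n$. In the second case arrange that $p(i_c,i'_c)$ is the common element. Define $\theta:2^\nn\to m^\nn$ by replacing a digit at a position congruent to $c$ modulo $n$ with $i_c\con v$ if it is $0$, and with $i'_c\con v$ if it is $1$. By (R2), $\theta$ induces an embedding of $\XX^4_n$, $\XX^5_n$ or $\XX^6_n$ respectively. The image lies in $K(p)$ because every letter occurs infinitely often in each $\theta(\sg)$.

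Otherwise the number of colors used off the diagonal is bounded in terms of $n$. For large $N$ there are then many letters whose diagonal colors are distinct and are not used off the diagonal. By Ramsey's theorem, we find among them $i_0<\dots<i_{n-1}$ such that $p(i_c,i_d)$, for $c\neq d$, depends only on whether $c<d$. The substitution $c\mapsto i_c\con v$ induces an embedding of $\XX^2_n$ or $\XX^3_n$.
\end{proof}

\begin{prop}\label{basis}
Every separable Rosenthal compact $K$ with $\odeg(K)=\infty$ contains one of $\YY^1,\dots,\YY^7$.
\end{prop}
\begin{proof}
Let $D$ be countable and dense in $K$. By Lemma \ref{odeg}, the subsets of $D$ whose closure has finite open degree form a proper ideal. Take an ultrafilter on $D$ disjoint from this ideal, and let $g$ be its limit. By R. Pol's bisequentiality theorem (\cite{Po}; see \cite[\S2]{AT}), some sequence of members of the ultrafilter converges to $g$. Their closures are separable, have infinite open degree, and converge to $g$.

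By the theorem of \cite{AT}, Lemma \ref{reduce} and (P1), there are $j\leq6$ and embeddings $\phi_n:\XX^j_n\to K$ whose ranges converge to $g$. Suppose that $j\neq1$, or that $\phi_n(\infty)\neq g$ for infinitely many $n$. By (P1) and (P2), we may assume that all ranges miss $g$. Passing to a subsequence and using (P1) again, we make them pairwise disjoint. Together with $g$ they form a copy of $\YY^j$.

We are left with the case where $j=1$ and $\phi_n(\infty)=g$ for all $n$. Any map $\iota:n^{<\nn}\to n^{<\nn}$ with $\iota(t)\con c\sqsubseteq\iota(t\con c)$ extends to an embedding of $\XX^1_n$ into itself which fixes $\infty$. It suffices to find such maps $\iota_n$ for which the ranges of the $\phi_n\circ\iota_n$ meet only at $g$. Their union is then a copy of $\YY^7$.

For $n\neq n'$ consider the set of all $(\sg,\sg')$ such that $\phi_n(\sg,c)=\phi_{n'}(\sg',c')$ for some $c<n$ and $c'<n'$. The value $\phi_n(\sg,c)(x)$ is a Borel function of $(\sg,x)$, so this set is co-analytic. It has finite sections, and hence is meager. Moreover, for each $n$ there are only countably many $\sg$ such that some $\phi_n(\sg,c)$ is the image of a node under some $\phi_{n'}$.

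Cover all these sets by a sequence of closed nowhere dense sets, each in its own space. At stage $l$ define $\iota_n$ up to level $l$ for all $n\leq l$. Choose the values at level $l$ so long that their cones, and the products of two such cones, avoid those of the first $l$ nowhere dense sets which concern indices at most $l$. At the same time keep all the points $\phi_n(\iota_n(t))$ distinct; each choice has to avoid only finitely many nodes. The resulting maps are as required.
\end{proof}

\subsection{The seven spaces are incomparable}
The spaces $\YY^1$ and $\YY^7$ are scattered and not first countable. The other five are first countable and not scattered. So there is no embedding between the two groups.

The space $\YY^7$ has one non-$G_\delta$ point and $\YY^1$ has infinitely many, so $\YY^1$ does not embed into $\YY^7$. An embedding of $\YY^7$ into $\YY^1$ would send a neighborhood of its non-$G_\delta$ point into a single $\XX^1_N$. That neighborhood contains $\XX^1_n$ for all large $n$, contrary to Lemma \ref{deg}.

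Suppose now that $\YY^i$ embeds into $\YY^j$, where $2\leq i,j\leq6$. By (P2), some copy of $\XX^i_2$ avoids the point at infinity. On this copy, the index of the summand is constant on some fiber by (R1), hence over some cone. So there is an embedding $\phi:\XX^i_2\to\XX^j_N$. We mark the objects of the target with primes, and show that $i=j$.

By (R1) and (P3), for comeager many $\sg$ the map $\phi$ sends the whole fiber over $\sg$ into the fiber over an infinite sequence $\theta(\sg)$. It does so by an injection $\gamma$ of colors. The map $\theta$ is finite-to-one. The locally constant maps $r'_{\theta(\sg)}\circ\phi$ and $\gamma\circ r_\sg$ agree on the fiber over $\sg$, hence over the cone of some $\sg|k$. Fix $\gamma$ and $k$ on a set $G$ which is dense among the branches through a node $t$ with $|t|\geq k$. For $\sg,\tau\in G$ extending $t$, with $\theta(\sg)\neq\theta(\tau)$, we get
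\begin{equation}\label{edge}
\chi'_{\theta(\sg)}(\theta(\tau))=\gamma(\chi_\sg(\tau)).
\end{equation}

Call the sets $\{\chi_\sg(\tau),\chi_\tau(\sg)\}$, for distinct infinite $\sg$ and $\tau$, \emph{edges}. Every edge of $\XX^i_2$ comes from a pair as in \eqref{edge}, so $\gamma$ sends edges to edges. The edges of $\XX^2_n,\dots,\XX^6_n$ are, respectively: one singleton; one doubleton; $n$ singletons; $n$ doubletons with a common element; $n$ disjoint doubletons. As $\gamma$ is injective, $i\neq j$ is possible only when $i\leq3$ and $j\geq4$.

In that case put $\rho=\pi'(\phi(t))\in2^\nn$. For $c=0,1$ choose $\sg_c\in G$ extending $t\con c$, so that $\rho$, $\tau_0=\theta(\sg_0)$ and $\tau_1=\theta(\sg_1)$ are distinct. Then $\chi'_{\tau_c}(\rho)=\gamma(c)$, while $\chi'_{\tau_c}(\tau_{1-c})\neq\gamma(c)$ by \eqref{edge}. One of the three points branches off before the other two separate. If it is $\rho$, then $\gamma(0)=\gamma(1)$. If it is $\tau_c$, then $\chi'_{\tau_c}(\rho)=\chi'_{\tau_c}(\tau_{1-c})$. Both are impossible, and Theorem \ref{C} is proved. \qed

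\section{Resolutions in analytic subspaces}

We now prove Theorem \ref{D} and finish the proof of Theorem \ref{B}. By \cite[\S7.2]{ADK}, an analytic subspace which is not first countable contains $A(2^\nn)$. So in \S7.1 and \S7.2 we assume that $K\subseteq\rr^X$ is a first countable compact set with a coding.

For $F\subseteq K$ and $x\in X$, let $\osc(x,F)$ be the diameter of $\{g(x):g\in F\}$. For a test $w$, let $F_w$ be the closure of $\{f_{w(\xi)}:\xi\in\Omega\}$. The supremum and the infimum of $\{g(x):g\in F_w\}$ are Borel functions of $(w,x)$. This is because the projection of an $F_\sg$ set along the $\sg$-compact space $\Omega$ is $F_\sg$.

\subsection{A perfect family of fibers}
\begin{lem}\label{point}
Let $(F_v)_{v\in Y}$ be nonempty subsets of $K$. Let $\mathcal J$ be a proper ideal on $Y$ which contains $\{v:\osc(x,F_v)>0\}$ for each $x\in X$. Then there is $a\in K$ such that $\{v:F_v\subseteq V\}\notin\mathcal J$ for every neighborhood $V$ of $a$.
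\end{lem}
\begin{proof}
Otherwise $K$ is covered by finitely many basic open sets $V$ with $\{v:F_v\subseteq V\}\in\mathcal J$. They involve finitely many coordinates. If all these coordinates are constant on $F_v$, then $F_v$ lies in one of the sets. Hence $Y\in\mathcal J$, a contradiction.
\end{proof}

\begin{prop}\label{null}
If $K\notin\FF(\PP)$, then there is a continuous map $\sg\mapsto w_\sg$ from $2^\nn$ into $W$ such that, for each $x\in X$, we have $\osc(x,F_{w_\sg})=0$ for all but countably many $\sg$.
\end{prop}
\begin{proof}
Let $v\mapsto w_v$ map a Polish space $Y$ continuously onto $W$, and write $F_v=F_{w_v}$. Let $\mathcal J$ be the $\sg$-ideal generated by the sets $\{v:\osc(x,F_v)>0\}$. For every countable $X_0\subseteq X$, some fiber of the restriction map $K\to\rr^{X_0}$ is not in $\PP$. By (T2), this fiber contains some $F_v$. So $\mathcal J$ is proper.

We identify finite subsets of $\nn$ with increasing sequences. For each finite set $u$ we choose a Borel set $Y_u\notin\mathcal J$ and a complete metric $d_u$ inducing a finer Polish topology on it. Start with $Y_\varnothing=Y$. Given $Y_u$, apply Lemma \ref{point} to it to get a point $a_u$. Let $(V_p)$ be a decreasing base of closed basic neighborhoods of $a_u$. For $p>\max u$ choose a Borel set
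\[Y_{u\cup\{p\}}\subseteq\{v\in Y_u:F_v\subseteq V_p\}\]
which is not in $\mathcal J$ and has $d_u$-diameter less than $2^{-p}$. Choose $d_{u\cup\{p\}}\geq d_u$.

For an infinite set $\beta\subseteq\nn$, the sets $Y_u$ with $u\sqsubset\beta$ have exactly one common point $v_\beta$, and it depends continuously on $\beta$. Indeed, points chosen from these sets form a sequence which is eventually in $Y_u$ and $d_u$-Cauchy, for each such $u$. Put $E_u=\bigcup_{v\in Y_u}F_v$. Then $E_{u\cup\{p\}}\to a_u$ as $p\to\infty$.

Call a block sequence $(b_n)$ \emph{good} if
\[\osc\big(x,E_{b_0\cup\dots\cup b_{3n}\cup b_{3n+2}}\big)\to0\quad\text{for all }x\in X.\]
This is a co-analytic condition.
\smallskip

\noindent\textsc{Claim.} \textit{Every block sequence $(b_n)$ has a good block subsequence.}
\smallskip

\noindent\textit{Proof of the claim.} Put $u_l=b_0\cup\dots\cup b_l$. Let $(O_n)$ be a decreasing open base at a cluster point of $(a_{u_l})$. Choose $l_0<q_0<l_1<q_1<\cdots$ with $q_n>l_n+1$, first so that $a_{u_{l_n}}\in O_n$, and then so that $E_{u_{l_n}\cup b_{q_n}}\subseteq O_n$. The blocks
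\[c_0=u_{l_0},\quad c_{3n+1}=u_{q_n-1}\setminus u_{l_n},\quad c_{3n+2}=b_{q_n},\quad c_{3n+3}=u_{l_{n+1}}\setminus u_{q_n}\]
form a good sequence. \hfill$\lozenge$
\smallskip

By Theorem \ref{mil}(b), there is $(b_n)$ all of whose block subsequences are good. For $\sg\in2^\nn$ let $\beta(\sg)$ be the union of all the $b_j$ except the $b_{3n+1}$ with $\sg(n)=1$. Put $w_\sg=w_{v_{\beta(\sg)}}$.

Let $(\tau_j)$ decrease rapidly to $\sg$, and put $n_j=|\tau_j\wedge\sg|$. Then $\sg(n_j)=0$ and $\tau_j(n_j)=1$. Cut $\beta(\sg)$ into consecutive blocks $(c_k)$ with $c_{3j+1}=b_{3n_j+1}$ and $c_{3j+2}=b_{3n_j+2}$. This is a block subsequence of $(b_n)$, and $c_0\cup\dots\cup c_{3j}\cup c_{3j+2}$ is an initial segment of $\beta(\tau_j)$. Hence $\osc(x,F_{w_{\tau_j}})\to0$ for every $x$.

It follows that each set $\{\sg:\osc(x,F_{w_\sg})>\varepsilon\}$ is well ordered by $\prec$, and is therefore countable.
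\end{proof}

\subsection{Regulated families}
Let $Q\subseteq2^\nn$ be a Cantor set. Consider a family $(G_\tau,a_\tau,b_\tau)_{\tau\in Q}$, where $G_\tau\subseteq K$ is closed and $a_\tau,b_\tau\in G_\tau$. We call it \emph{regulated} if $G_{\tau'}\to a_\tau$ as $\tau'$ increases to $\tau$ in $Q$, and $G_{\tau'}\to b_\tau$ as $\tau'$ decreases to $\tau$ in $Q$.

\begin{lem}\label{reg}
Let $H_{\sg,\tau}$ be nonempty closed subsets of $K$, indexed by a product of two Cantor sets. Assume that the supremum and the infimum of $\{g(x):g\in H_{\sg,\tau}\}$ are Borel in $(\sg,\tau,x)$. Assume also that, for fixed $\sg$ and $x$, they are equal for all but countably many $\tau$.

Then on some smaller product $P\times Q$ of Cantor sets there are points $a_{\sg,\tau}$ and $b_{\sg,\tau}$ in the closure of $\bigcup_{\tau'}H_{\sg,\tau'}$, with values Borel in $(\sg,\tau,x)$, such that for each $\sg\in P$ the family
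\[\big(H_{\sg,\tau}\cup\{a_{\sg,\tau},b_{\sg,\tau}\},\ a_{\sg,\tau},\ b_{\sg,\tau}\big)_{\tau\in Q}\]
is regulated.
\end{lem}
\begin{proof}
The pairs $(\sg,(\tau_n))$, with $(\tau_n)$ rapid and increasing, for which the sets $H_{\sg,\tau_n}$ converge to a point form a co-analytic set. We show that every product $P'\times Q'$ of Cantor sets contains such a pair. Fix $\sg\in P'$ and a point $\tau\in Q'$ which is a limit of $Q'$ from the left. Apply Lemma \ref{point} to the ideal of subsets of $Q'$ having countable intersection with some interval $(\tau',\tau)$. First countability at the resulting point gives the sequence.

The same is true for decreasing sequences. By Theorem \ref{rapid}, there is a product $P\times Q_0$ on which all rapid sequences give convergence. Two sequences increasing to $\tau$ have subsequences which interlace to form one rapid sequence. So $H_{\sg,\tau'}$ has a limit $a_{\sg,\tau}$ as $\tau'$ increases to $\tau$ in $Q_0$. Likewise it has a limit $b_{\sg,\tau}$ from the right. The values of these limits are Borel, since they can be computed along a sequence chosen in a Borel way from $\tau$.

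Let $Q$ be a Cantor set of two-sided limit points of $Q_0$. A closed set containing all $H_{\sg,\tau'}$ for $\tau'$ in an open interval of $Q_0$ also contains the points $a_{\sg,\tau'}$ and $b_{\sg,\tau'}$ for $\tau'\in Q$ in that interval. Hence the families are regulated.
\end{proof}

\begin{lem}\label{embed}
Let $(G_\tau,a_\tau,b_\tau)_{\tau\in Q}$ be regulated, and suppose that no singleton equals $G_\tau$ for uncountably many $\tau$. Suppose that for each $\tau$ there is an embedding $\phi_\tau:Z\to G_\tau$ with $\phi_\tau(a)=a_\tau$ and $\phi_\tau(b)=b_\tau$. Then $R(Z,a,b)$ embeds into $K$.
\end{lem}
\begin{proof}
Let $O\subseteq Q$ be nonempty and open. Suppose that $a_\tau$ has the same value $g$ at all $\tau\in O$ which are limits of $Q$ from the left. For each neighborhood $V$ of $g$, no point of $\{\tau\in O:G_\tau\not\subseteq V\}$ is a limit of this set from the left. So the set is countable. By first countability, $G_\tau=\{g\}$ for all but countably many $\tau\in O$, which is excluded.

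Thus $a_\tau$ takes two values at such points. Consider intervals just to the left of the two points. They give nonempty open sets $O_0,O_1\subseteq O$ with $\bigcup_{\tau\in O_0}G_\tau$ and $\bigcup_{\tau\in O_1}G_\tau$ disjoint. A Cantor scheme now yields a Cantor set $Q'\subseteq Q$ on which the $G_\tau$ are pairwise disjoint.

The map $(\tau,z)\mapsto\phi_\tau(z)$ is injective on the part of $R(Z,a,b)$ over $Q'$. It is continuous on each fiber. If a net $(\tau_i,z_i)$ with $\tau_i\prec\tau$ converges to $(\tau,z)$, then $z=a$ and the images converge to $a_\tau$. The same applies from the right. So the map is an embedding.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
Let $\PP$ be the class of fibers in one of the rows (1), (3), (4), (5). By (R1), $R(Z,a,b)\notin\FF(\PP)$ whenever $Z\notin\PP$. A continuous map from $A(2^\nn)$ into a metrizable space is constant off a countable set, so $A(2^\nn)\notin\FF(\PP)$. This proves the ``only if'' direction in these rows, and row (1) gives it in row (2).
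\smallskip

\noindent\emph{Finding the copies.} Let $K\notin\FF(\PP)$ be first countable, with a coding. Take $(w_\sg)$ from Proposition \ref{null}, and write $F_\sg=F_{w_\sg}$. Lemma \ref{reg}, with a dummy parameter, gives a Cantor set $P$ and a regulated family $(G_\sg,a_\sg,b_\sg)_{\sg\in P}$ with $F_\sg\subseteq G_\sg$.

Equality between two functions whose values are Borel in the parameters is a co-analytic condition, so it has the Baire property. It therefore holds always or never on a suitable Cantor set, or product of Cantor sets. In particular, we may assume that $a_\sg=b_\sg$ for all or for no $\sg\in P$. By Lemma \ref{embed}, it is enough to embed one marked space $(Z,a,b)$ from the row into $(G_\sg,a_\sg,b_\sg)$ for all $\sg$ in a Cantor set.
\smallskip

\noindent\textbf{Row (1).} Each $G_\sg$ has at least $n$ points, so $(n,0,0)$ or $(n,0,1)$ embeds.
\smallskip

\noindent\textbf{Row (3).} The test $w_\sg$ gives a sequence of distinct points of $G_\sg$. The conditions that $a_\sg$, respectively $b_\sg$, is a cluster point of this sequence are co-analytic. So we may assume that their truth values are constant on $P$. If one of them holds, then by first countability a subsequence converges to that marked point. We obtain $R(\omega+1,\omega,\omega)$ or, up to reflection, $R(\omega+2,\omega,\omega+1)$. If neither holds, a subsequence converges to a third point. We obtain $\DD[\omega+1]$ or $\SP[\omega+1]$.
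\smallskip

\noindent\textbf{Row (4).} The test $w_\sg$ gives distinct points $g_{\sg,y}$, $y\in2^\nn$. Apply Lemma \ref{reg} to their singletons. Shrink the product so that $a_{\sg,y}=b_{\sg,y}$ always or never. By Lemma \ref{embed}, either every remaining $F_\sg$ contains $R(1,0,0)=2^\nn$, or every remaining $F_\sg$ contains $\SP_2$. A smaller copy avoids $a_\sg$ and $b_\sg$. This gives one of the four spaces.
\smallskip

\noindent\textbf{Row (5).} The test $w_\sg$ gives points $g^0_{\sg,y}$ and $g^1_{\sg,y}$. Apply Lemma \ref{reg} to each of the two families in turn. Shrink to a product $P\times Q$ on which, for $c=0,1$, the pattern of equalities among $g^c_{\sg,y}$, $a^c_{\sg,y}$ and $b^c_{\sg,y}$ is constant.

Suppose that the three points coincide for both values of $c$. Then both maps $y\mapsto g^c_{\sg,y}$ are continuous on $Q$. Their ranges form a metrizable compact set, contrary to (T1). So for some $c$ we have either $a^c_{\sg,y}\neq b^c_{\sg,y}$ throughout, or $a^c_{\sg,y}=b^c_{\sg,y}\neq g^c_{\sg,y}$ throughout. By Lemma \ref{embed}, every $F_\sg$ with $\sg\in P$ contains $\SP_2$ in the first case and $\DD_2$ in the second. We finish as in row (4).
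\smallskip

\noindent\textbf{Row (2).} The class $\bigcup_n\FF(\PP_n)$ is stable under finite unions of closed sets: extend the maps by Tietze's theorem and take their diagonal. So if $K$ is not in this class, there is $g\in K$ none of whose closed basic neighborhoods is in it. These neighborhoods have codings. By row (1), each of them contains, for every $n$, a copy of $\DD_n$ or $\SP_n$ missing $g$. Hence we can choose pairwise disjoint such copies, for $n=2,3,\dots$, which converge to $g$. Infinitely many are of the same kind. Since $\DD_n\subseteq\DD_{n+1}$ and $\SP_n\subseteq\SP_{n+1}$, we obtain $\Sigma_n\DD_n$ or $\Sigma_n\SP_n$.
\smallskip

\noindent\emph{Incomparability.} The space $A(2^\nn)$ is scattered and not first countable. The spaces in the table are first countable and not scattered. For the remaining comparisons we use the following.
\smallskip

\noindent\textsc{Claim.} \textit{If $R(Z,a,b)$ embeds into $R(Z',a',b')$, then either it embeds into $Z'$, or some embedding of $Z$ into $Z'$ sends $\{a,b\}$ onto $\{a',b'\}$.}
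\smallskip

\noindent\textit{Proof of the claim.} By (R1), for $\sg$ in a Cantor set the fiber over $\sg$ is mapped into the fiber over some $\theta(\sg)$, and $\theta$ is continuous. By Galvin's theorem \cite[19.7]{Ke}, we may assume that $\theta$ is constant or strictly monotone. If it is constant, the first alternative holds. Otherwise take a two-sided limit point of the Cantor set. The limits from its two sides show that the embedding of its fiber is as in the second alternative. \hfill$\lozenge$
\smallskip

In rows (1), (3), (4) and (5) the first alternative is impossible, because $Z'\in\FF(\PP)$. The second alternative forces $a=b$ to be equivalent to $a'=b'$. This settles row (1). It also shows that neither $2^\nn$ nor $\DD_2$ embeds into any $\SP_n$, and that $\SP_2$ embeds into no $\DD_n$. Since $\SP_2$ does not embed into $2^\nn$, rows (4) and (5) follow. In row (3), the second alternative also forces the non-isolated point to be marked in both spaces or in neither. In row (2), an embedding would place $\DD_2$ inside a single $\SP_n$, or $\SP_2$ inside a single $\DD_n$, as in \S6.3.
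\smallskip

\noindent\emph{Analyticity.} Suppose that $Z$ is the remainder of a Rosenthal compactification $Z\cup\{z_l:l\in\nn\}$ of a countable discrete set. Every metrizable compact space is of this form. Resolve $2^{\leqslant\nn}$ with this compactification as the fiber over each branch. Put $\chi_\sg(\sg|l)=z_l$, and let $\chi_\sg$ be $a$ to the left of $\sg$ and $b$ to the right. By (R3), the closure of $2^{<\nn}$ is a Rosenthal compactification, and its remainder is $R(Z,a,b)$.

The class of such remainders is also stable under finite sums and $\Sigma_n$, and it contains $A(2^\nn)$ by \cite[\S4.3]{ADK}. Remainders are closed $G_\delta$ sets, hence analytic subspaces. \qed

\subsection{Proof of Theorem \ref{B} for $\FF(\PP)$}
If $K$ is not first countable, then by \cite[\S7.2]{ADK} some subset of $D$ has as its closure the standard separable extension $\hat A(2^\nn)$ of $A(2^\nn)$. We put this space on the list.

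Otherwise apply Proposition \ref{null} to the coding by $D$. We claim that there are a continuous injection $h:[B]\to2^\nn$ and integers $n(s',\lambda)\geq l$, for $s'\in B$ of length $l$ and $\lambda\in\Lambda_l$, such that
\[n\big(y'|l,(c,i,y|l)\big)\in w_{h(y')}(c,i,h(y))\quad\text{for all }y,y'\in[B].\]
Indeed, build $h$ as in Lemma \ref{tree}. At level $l$ choose $n(s',(c,i,s))$ in $w_{y_{s'}}(c,i,y_s)$. Then take $r$ so large that these finitely many memberships persist on the cones of $h(s')\con0^r$ and $h(s)\con0^r$.

For $(s',t)\in B\times U$ with $|s'|<|t|$, put $g_{s',t}=f_{n(s',t(|s'|))}$. At all other points of $\TT_m^2$ put $g=f_0$. Let $\varphi$ be an embedding, and let $K'$ be the closure of $\{g_{\varphi(u)}\}$. For every $\sg\in h(\varphi([B]))$, the set $K'$ contains $f_{w_\sg(\xi)}$ for all $\xi$ in the box $m\times\varphi(2\nn)\times h(\varphi([B]))$. Hence $K'\cap F_{w_\sg}\notin\PP$.

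A continuous map from $K'$ into a metrizable space depends on countably many coordinates. So it is constant on all but countably many of these sets. Thus $K'\notin\FF(\PP)$ for every $\varphi$, and Theorem \ref{A} with $k=2$ completes the proof. \qed

\section{Beyond metrizable fibers}

In rows (3)--(5), every first countable space outside $\FF(\PP)$ contains some $R(Z,a,b)$ with $Z\notin\PP$. We show that, if ZFC is consistent, it does not prove this for the next class $\PP=\FF(\MM)$. The hypothesis below holds in G\"odel's constructible universe. The idea of keeping coordinates only over an analytic set comes from an example of Pol, described in \cite[\S5.2]{ADK}.

\begin{prop}
Let $\PP=\FF(\MM)$. Suppose that $T\subseteq2^\nn$ is co-analytic and uncountable, and contains no Cantor set. Then there is a first countable separable Rosenthal compact $K\notin\FF(\PP)$ which contains no $R(Z,a,b)$ with $Z\notin\PP$.
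\end{prop}
\begin{proof}
Let $(z_l)$ be dense in $\SP_2$, with each term repeated infinitely often. Let $Z_0$ be the resolution of $2^{\leqslant\nn}$ with fiber $\SP_2$ over the branches, where $\chi_\sg(\sg|l)=z_l$ and $\chi_\sg=z_0$ elsewhere. Then $Z_0\in\FF(\PP)\setminus\PP$.

Let $Z'$ be the resolution of $2^{\leqslant\nn}$ with fiber $\{0,1\}$ over the branches, where $\chi_\sg(\sg|l)=1$ and $\chi_\sg=0$ elsewhere. Let $Z_1$ be the closure of $\{(t,z_{|t|}):t\in2^{<\nn}\}$ in $Z'\times\SP_2$. It has a map into a metrizable space with fibers of size at most four, so $Z_1\in\PP$. Both $Z_0$ and $Z_1$ are first countable separable Rosenthal compacta. The rules
\[(t,z_{|t|})\mapsto t,\qquad((\sg,1),z)\mapsto(\sg,z),\qquad((\sg,0),z)\mapsto(\sg,z_0)\]
define a continuous surjection $q:Z_1\to Z_0$.

Let $(y_l)$ be dense in $Z_1$, with each term repeated infinitely often. Let $K$ be the following resolution of $2^{\leqslant\nn}$. Over a branch $\sg\notin T$ the fiber is $Z_1$, with $\chi_\sg(\sg|l)=y_l$ and $\chi_\sg=y_0$ elsewhere. Over $\sg\in T$ the fiber is $Z_0$, with $q(y_l)$ in place of $y_l$. Then $K$ is first countable and separable.

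The topology of $K$ is generated by $\pi$, the maps $q\circ r_\sg$ for all $\sg$ (read as $r_\sg$ when $\sg\in T$), and the maps $r_\sg$ for $\sg\notin T$. Parametrize the analytic set $2^\nn\setminus T$ by $\nn^\nn$. As in (R3), the points of $K$ are then represented by Borel functions, so $K$ is Rosenthal. By (R1), $K\notin\FF(\PP)$.

Suppose that $R(Z,a,b)$ embeds into $K$, where $Z\notin\PP$. As in \S7.3, over some Cantor set the embedding induces a continuous map $\theta$ between the bases, which is constant or injective. It cannot be constant, because all fibers of $K$ lie in $\FF(\PP)$ and $R(Z,a,b)$ does not. Since $Z\notin\PP$, the map $\theta$ takes its values in $T$. So $T$ contains a Cantor set, a contradiction.
\end{proof}

Two questions remain open to us.
\medskip

\noindent\textit{Problem 1.} What are the minimal separable Rosenthal compacta outside $\OO(\PP_{\aleph_0})$, $\OO(\PP_{\aleph_1})$ and $\OO(\MM)$? Theorem \ref{B} shows only that each list is finite.
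\medskip

\noindent\textit{Problem 2.} Assume projective determinacy. Do the separable Rosenthal compacta outside $\FF(\FF(\MM))$ have a finite basis?

\end{document}
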